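\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\f}{\mathcal{F}}
\newcommand{\hf}{\widehat{\mathcal{F}}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}(q)}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\bas}{bas}

\begin{document}

\title{Equivariant basic cohomology under arbitrary deformations}
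\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caramello and Töben proved that the equivariant basic cohomology of a Killing foliation of a compact manifold is unchanged by the so-called regular deformations. We remove the regularity assumption. Along any real-analytic deformation of Killing foliations, one Abelian Lie algebra acts transversely on all members, it is the structural algebra for all but countably many parameters, and its equivariant basic cohomology is constant. For smooth deformations we show that this statement fails, but that the invariance holds if the structural algebras have constant dimension, or more generally if an effective isometric Abelian action with closed orbits is given. In all these cases equivariant formality forces the basic Betti numbers to be constant. The results come from a rigidity theorem for leaf closures that is valid for all Riemannian foliations.
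\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The leaf closures of a Killing foliation $\f$ of a compact manifold are the orbits of a transverse action of an Abelian Lie algebra $\fa$, its structural algebra. O.~Goertsches and D.~Töben \cite{gt} attached to this action the equivariant basic cohomology $H_\fa(\f)$. F.~Caramello and D.~Töben \cite[Theorem 5.3]{ct} proved that the algebra $H_\fa(\f)$ does not change under a \emph{regular} deformation. These are the deformations that A.~Haefliger and E.~Salem \cite{hs} obtain by tilting a dense subgroup of a torus acting on an orbifold. They never leave the leaf closures of $\f$, and the proof in \cite{ct} rests on the fixed torus action.

A general family of Riemannian foliations comes with no such torus, and its leaf closures and spaces of basic forms jump with the parameter. Some invariants have been controlled in spite of this: H.~Nozawa \cite{nozawa} proved that the Álvarez class is continuous, and P.~Raźny \cite{razny} that the basic Hodge numbers of Sasakian manifolds are constant. For equivariant basic cohomology we know of no invariance theorem that goes beyond \cite{ct}. Here we treat all deformations.

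By a \emph{deformation} we mean, as in \cite{nozawa}, a family $(\f_t,g_t)_{t\in I}$ of foliations and transverse metrics depending smoothly on a parameter in an interval $I$. We call a transverse action of an Abelian Lie algebra \emph{admissible} if it is effective and isometric and its orbits are closed submanifolds. The action of the structural algebra is the basic example.

\begin{thmx}\label{A}
Let $(\f_t,g_t)$ be a deformation of Riemannian foliations of a compact manifold $M$. Suppose that $\fa$ acts admissibly on each $\f_t$, smoothly in $t$. Then for all $s,t\in I$ a diffeomorphism of $M$ isotopic to the identity takes the $\fa$-orbits for $\f_s$ to those for $\f_t$, and the two Cartan complexes are quasi-isomorphic as commutative differential graded algebras. In particular,
$$H_\fa(\f_s)\cong H_\fa(\f_t)$$
as graded $\R$-algebras.
\end{thmx}

Regular deformations satisfy these hypotheses (Remark \ref{regular}), so Theorem \ref{A} contains the theorem of Caramello and Töben. Our main result shows that, for a deformation that is real-analytic in $t$, nothing needs to be assumed: the action exists automatically.

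\begin{thmx}\label{B}
Let $(\f_t,g_t)$ be a deformation of Killing foliations of a compact manifold, with structural algebras $\fa_t$, and let $d=\max_t\dim\fa_t$. Suppose that the deformation is analytic, or that $\dim\fa_t$ is constant. Then $\fa=\R^d$ acts admissibly on each $\f_t$, smoothly in $t$, and the image of $\fa$ contains $\fa_t$ for every $t$ and equals $\fa_t$ for all but countably many $t$. Consequently the graded algebra $H_\fa(\f_t)$ is independent of $t$.

For an arbitrary smooth deformation of Killing foliations, every open subinterval of $I$ contains a smaller one over which the same holds, with equality for a dense set of parameters.
\end{thmx}

The hypotheses cannot simply be dropped. Example \ref{smoothexample} is a smooth deformation with two members whose equivariant cohomologies differ for \emph{every} choice of admissible actions. Example \ref{thurston} shows that the transverse metrics must be part of the deformation.

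Both theorems follow from a rigidity property of leaf closures that does not need the Killing condition.

\begin{thmx}\label{C}
Let $(\f_t,g_t)$ be a deformation of Riemannian foliations of a compact manifold $M$, and let $d(t)$ be the dimension of the structural algebra of $\f_t$. Suppose that the deformation is analytic, or that $d(t)$ is constant. Then $d(t)$ equals its maximum for all but countably many $t$. If the maximum is attained at $s$ and $t$, then Molino's basic manifolds of $\f_s$ and $\f_t$ are equivariantly diffeomorphic, and a diffeomorphism of $M$ isotopic to the identity takes the leaf closures of $\f_s$ to those of $\f_t$.
\end{thmx}

For instance, a deformation through Riemannian foliations with compact leaves is trivial. This should be compared with the theorem of M.~del Hoyo and R.~Fernandes \cite{dhf}, by which a compact Hausdorff foliation is rigid among all foliations if and only if its generic leaf has vanishing first Betti number. We also obtain the following extension of \cite[Theorem 6.3]{ct}.

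\begin{corx}\label{D}
In the situation of Theorem \ref{A} or \ref{B}, if the $\fa$-action is equivariantly formal for one parameter, then it is so for all, and the basic Betti numbers $b_i(\f_t)$ are constant. In particular, they are constant along any analytic deformation of Killing foliations that has an equivariantly formal member with $\dim\fa_t$ maximal.
\end{corx}

The main obstacle is that the basic manifold might collapse as $t$ approaches a limit. We exclude this by a volume estimate for Riemannian submersions (Proposition \ref{volume}). Its proof integrates a first variation along geodesics, an idea familiar from the work of V.~Guillemin and D.~Kazhdan \cite{gk}. The other tools also have precedents. Limits of basic fibrations occur in \cite{nozawa} and are close in spirit to Fukaya's fibration theorem \cite{fukaya}. Spectral projections are used as by Kodaira and Spencer \cite{ks}, and Baire's theorem as in the theory of periodic flows \cite{epstein}.

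\section{Preliminaries}

Throughout, $M$ is a compact connected manifold without boundary and $I$ is an open interval. Families over $[0,1]$ are covered by the substitution $t=\sin^2 s$. Our reference for Riemannian foliations is \cite{molino}.

\subsection{Deformations and transverse actions}

A \emph{transverse metric} for a foliation $\f$ is a basic, positive semidefinite, symmetric $2$-tensor $g$ with kernel $T\f$. A \emph{deformation} is a family $(\f_t,g_t)_{t\in I}$ of foliations of $M$ of the same codimension $q$ with transverse metrics, such that $g_t(x)$ is smooth in $(x,t)$. It is \emph{analytic} if, moreover, $t\mapsto g_t$ is a real-analytic curve in the Banach space of $C^k$ tensors, for every $k$.

An \emph{isometric transverse action} of an Abelian Lie algebra $\fa$ is a homomorphism into the algebra of transverse Killing fields, which are sections of $\nu\f=TM/T\f$. It is \emph{effective} if it is injective. Its \emph{orbits} are the leaves of the singular foliation spanned by $T\f$ and these fields. The \emph{Cartan complex} is
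$$C_\fa(\f)=S(\fa^*)\otimes\Omega(\f)^\fa,\qquad (d_\fa\sigma)(B)=d(\sigma(B))-\iota_B\sigma(B),$$
where $\Omega(\f)$ is the algebra of basic forms. Its cohomology is $H_\fa(\f)$. Two commutative differential graded algebras are \emph{quasi-isomorphic} if they are joined by a chain of morphisms inducing isomorphisms in cohomology.

\subsection{Molino theory}

Fix a deformation. If the foliations are transversely orientable, let $G=\mathrm{SO}(q)$ and let $P_t$ be the bundle of oriented orthonormal frames of $\nu\f_t$. Otherwise let $G=\mathrm{O}(q)$ and take all orthonormal frames. Then $P_t$ is compact and connected, and $\f_t$ lifts to a foliation $\hf_t$ of $P_t$. The canonical form $\vartheta_t$ and the Levi-Civita connection form together give a $G$-equivariant, $\hf_t$-basic, pointwise surjective form
$$\omega_t\colon TP_t\longrightarrow V=\R^q\oplus\so,\qquad\ker\omega_t=T\hf_t.$$
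We fix a $G$-invariant inner product on $V$ and put $m=\dim V$.

The $P_t$ form a principal bundle over $M\times I$, so we may identify them with one bundle $P$, on which $\omega_t$ is smooth in $t$. For an analytic deformation, near any $t_0$ the identification can be chosen so that $\omega_t$ is analytic in $t$. Indeed, identify $\nu\f_t$ with a fixed complement $Q$ of $T\f_{t_0}$, and identify frames through the inverse square root of the endomorphism of $Q$ representing $g_t$ with respect to $g_{t_0}$. By Koszul's formula, $\omega_t$ is then obtained from $g_t$ and this square root by algebraic operations and differentiation along $M$.

Fix a $G$-invariant metric $h$ on $P$ and let $\pr_t$ be the orthogonal projection onto $T\hf_t$. Put
$$h_t=h(\pr_t\cdot,\pr_t\cdot)+\langle\omega_t,\omega_t\rangle.$$
For $v\in V$ let $X^t_v$ be the vector field with $\pr_tX^t_v=0$ and $\omega_t(X_v^t)=v$, and let $\phi^t_v$ be its time-one flow. It preserves $\hf_t$.

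Identify $\nu\hf_t$ with $P\times V$ through $\omega_t$. If $y=\omega_t(Y)$, then
$$\nabla^ty:=\mathcal{L}_Y\omega_t=dy+\iota_Yd\omega_t$$
depends only on $y$, because $d\omega_t$ is basic. Thus $\nabla^t$ is a linear connection on $P\times V$, smooth in $t$. Its parallel sections are the transverse fields that preserve $\omega_t$, that is, commute with all $X_v^t$ modulo $T\hf_t$. The $G$-equivariant parallel sections are exactly the natural lifts $\widehat B$ of the transverse Killing fields $B$ of $\f_t$. In particular, a nonzero lift vanishes nowhere.

We use the following theorem of Molino (\cite{molino77}, \cite[Chapter 4]{molino}). \emph{If the foliate vector fields of a foliation of a compact connected manifold span every tangent space, then the leaf closures are the fibers of a submersion onto a compact manifold.} This submersion is the \emph{basic fibration}. For $\hf_t$ its base is a $G$-manifold, \emph{Molino's basic manifold} of $\f_t$, and has dimension $m-d(t)$. Its fibers project onto the leaf closures of $\f_t$. If $\f_t$ is a Killing foliation, they are spanned by $T\hf_t$ and the lifts of the elements of $\fa_t$ \cite[Chapter 5]{molino}.

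\subsection{Envelopes}

A foliation $\e$ of $P$ is \emph{adapted} at the parameter $t$ if $T\hf_t\subset T\e$ and $\e$ is preserved by $G$ and by all $\phi_v^t$. Molino's theorem applies to it. An \emph{envelope} of $\e$ is a submersion $\pi\colon P\to W$ onto a compact manifold whose fibers are connected, are unions of leaves of $\e$, and form an adapted foliation. We identify envelopes with the same fibers. The basic fibration of $\e$ is an envelope, and every envelope factors through it. Hence it is the only envelope whose base has the largest possible dimension.

For an envelope $\pi\colon P\to W$, the group $G$ acts on $W$ and each $X_v^t$ projects to a field $\overline X_v$. The surjections $V\ni v\mapsto\overline X_v(w)\in T_wW$ induce a metric on $W$ for which $\pi\colon(P,h_t)\to W$ is a Riemannian submersion. The \emph{dimension} and \emph{volume} of the envelope are those of $W$. A family of envelopes is \emph{smooth} if near each parameter it is given by a smooth map $P\times J\to W$, with $J$ an interval. None of these notions depends on $h$ or on the smooth identification $P_t\cong P$.

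\begin{lemma}\label{ehresmann}
Given two members of a smooth family of envelopes over an interval, a $G$-equivariant isotopy of $P$ carries the fibers of one to those of the other.
\end{lemma}

\begin{proof}
Let $J$ be the interval. The fibers of all members form a $G$-invariant foliation of $P\times J$ whose leaf space $\mathcal W$ is a manifold, and $P\times J\to\mathcal W\to J$ are equivariant proper submersions. Lift $\partial_t$ to a $G$-invariant field on $\mathcal W$, lift that to a $G$-invariant field on $P\times J$, and take its flow.
\end{proof}

\section{Riemannian submersions under deformations}

In the following estimate nothing is assumed about the size of the fibers or the speed at which they move.

\begin{proposition}\label{volume}
Let $\pi_t\colon(P,h_t)\to(W,k_t)$ be a smooth family of Riemannian submersions between closed connected manifolds, and let $n=\dim W$. Then
$$\Big|\frac{d}{dt}\log\vol(W,k_t)\Big|\leq\frac n2\,\|\dot h_t\|,\qquad\text{where }\ \|\dot h_t\|=\max_{h_t(u,u)=1}|\dot h_t(u,u)|.$$
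\end{proposition}

\begin{proof}
Assume $n>0$ and fix $t_0$. Let $\xi_t$ be the horizontal field with $d\pi_t(\xi_t)=-\partial_t\pi_t$, and let $\psi_t$ be its flow with $\psi_{t_0}=\mathrm{id}$. Then $\pi_t\circ\psi_t=\pi_{t_0}$. Let $u$ be horizontal at time $t_0$ and put $\bar u=d\pi_{t_0}(u)$. The function $t\mapsto\psi_t^*h_t(u,u)-k_t(\bar u,\bar u)$ is nonnegative and vanishes at $t_0$, so its derivative there is zero. Omitting the index $t_0$, we get
$$\dot k(\bar u,\bar u)=\dot h(u,u)+(\mathcal L_\xi h)(u,u).$$
Let $c$ be a unit speed geodesic of $W$. A horizontal lift $\gamma$ of $c$ is a geodesic, so $(\mathcal L_\xi h)(\gamma',\gamma')=2\frac{d}{ds}h(\xi,\gamma')$. Therefore
$$\Big|\frac1L\int_0^L\dot k(c'(s),c'(s))\,ds\Big|\leq\|\dot h\|+\frac{4\max|\xi|}{L}.$$
Average over $c'(0)$ with respect to the Liouville probability measure $\mu$ on the unit tangent bundle of $W$. As $\mu$ is invariant under the geodesic flow, letting $L\to\infty$ gives $|\int\dot k(\bar u,\bar u)\,d\mu|\leq\|\dot h\|$. Finally,
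$$\int\dot k(\bar u,\bar u)\,d\mu=\frac{1}{n\vol(W)}\int_W\operatorname{tr}_k\dot k=\frac2n\,\frac{d}{dt}\log\vol(W,k_t).\qedhere$$
\end{proof}

\begin{corx}[Volume of envelopes]\label{lipschitz}
Given a deformation and a compact set $K\subset I$, there is a constant $C$ such that the logarithm of the volume is $C$-Lipschitz along any smooth family of envelopes over an interval contained in $K$.
\end{corx}

\begin{proof}
Apply Proposition \ref{volume} locally in $t$, and take $C=\frac m2\max_K\|\dot h_t\|$.
\end{proof}

\section{Leaf closures under deformations}

In this section $\e_t$ is a smooth family of foliations of $P$, with $\e_t$ adapted at $t$. We write $n(t)$ for the dimension of the base of its basic fibration. By the \emph{analytic case} we mean that the deformation is analytic and $\e_t=\hf_t$.

\subsection{Spectral projections}

We need Keldysh's completeness theorem in the following form \cite[Chapter V, \S10]{gohberg}. \emph{If a scalar operator on a closed Riemannian manifold differs from the Laplacian by a first order differential operator, then its generalized eigenfunctions span a dense subspace of $L^2$.}

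\begin{lemma}\label{spectral}
Let $\pi\colon P\to W$ be an envelope of $\e_{t_0}$. There are an embedding $\iota\colon W\to\R^N$ and, for $t$ near $t_0$, projections $\Pi_t$ of $L^2(P)$ onto finite-dimensional spaces $U_t\subset C^\infty(P)$ such that
\begin{enumerate}[(i)]
\item for every $k$, the operator $\Pi_t\colon L^2(P)\to C^k(P)$ depends smoothly on $t$, and analytically in the analytic case,
\item $\Pi_t$ preserves $\rho^*C^\infty(W')$ for every envelope $\rho\colon P\to W'$ of $\e_t$,
\item the components of $\iota\circ\pi$ lie in $U_{t_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be an orthonormal basis of $V$ and put
$$D_tf=-\sum_i(X^t_{e_i})^2f-\operatorname{div}_h(\pr_t\grad_hf).$$
This operator has the principal symbol of the Laplacian of $h_t$, so its spectrum is discrete. For an envelope $\rho\colon P\to W'$ of $\e_t$ we have $D_t\rho^*=\rho^*\overline D$, where $\overline D=-\sum\overline X_{e_i}^2$ has the principal symbol of the Laplacian of $W'$. If $z$ is not an eigenvalue of $D_t$, then $\overline D-z$ is injective and of index zero, hence bijective on smooth functions. So $(z-D_t)^{-1}$ preserves $\rho^*C^\infty(W',\mathbb C)$.

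Now take $t=t_0$ and $\rho=\pi$. The span of the generalized eigenfunctions of $\overline D$ is dense in $L^2$ and preserved by the resolvent. Applying powers of the resolvent, we see that it is dense in every Sobolev space, hence in $C^1$. It is also closed under conjugation. So there is an embedding $\iota$ whose components lie in this span. Choose a circle $|z|=R$ that misses the spectrum of $D_{t_0}$ and encloses the finitely many eigenvalues involved. For $t$ near $t_0$ set
$$\Pi_t=\frac1{2\pi i}\oint_{|z|=R}(z-D_t)^{-1}dz.$$
This is a real projection of finite rank satisfying (ii) and (iii). As an operator $H^k\to H^{k+2}$ between Sobolev spaces, the resolvent is smooth in $t$, and analytic in the analytic case. Since $\Pi_t=\Pi_t^l$ for every $l\geq1$, this gives (i).
\end{proof}

We write $r$ for the retraction onto $W$ of a tubular neighborhood of $\iota(W)$. If $F\colon P\to\R^N$ is smooth and $C^1$-close to $\iota\circ\pi$, then $r\circ F$ is joined to $\pi$ through submersions. By Ehresmann's theorem its fibers are connected.

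\subsection{Limits of envelopes}

For $n\geq0$ and $c>0$, let $T_{n,c}\subset I$ be the set of $t$ for which $\e_t$ has an envelope of dimension $n$ and volume at least $c$. The next lemma shows in particular that $T_{n,c}$ is closed in $I$.

\begin{lemma}\label{limit}
Let $t_j\to t_0$ in $I$, and let $\pi_j\colon P\to W_j$ be envelopes of $\e_{t_j}$ of dimension $n$ and volume at least $c>0$. After passing to a subsequence, there is an $n$-dimensional envelope $\pi\colon P\to W$ of $\e_{t_0}$ such that $\vol(W_j)\to\vol(W)$ and every $f\in\pi^*C^\infty(W)$ is a uniform limit of functions $f_j\in\pi_j^*C^\infty(W_j)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the limit partition.} Let $\delta_j(x,y)=\operatorname{dist}_{W_j}(\pi_jx,\pi_jy)$. This is the $h_{t_j}$-distance from $x$ to the fiber through $y$. By Arzelà--Ascoli we may assume that $\delta_j$ converges uniformly to a pseudometric $\delta\leq\operatorname{dist}_{h_{t_0}}$. Consider the classes of the equivalence relation $\delta(x,y)=0$. The class of $y$ is the Hausdorff limit of the fibers of $\pi_j$ through $y$, so it is compact and connected.

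The group $G$ preserves $\delta$. The maps $\phi_v^{t_j}$ permute the fibers of $\pi_j$, are uniformly Lipschitz for fixed $v$, and converge to $\phi_v:=\phi^{t_0}_v$. Hence $\delta(\phi_vx,\phi_vy)\leq C_v\,\delta(x,y)$ for some constant $C_v$. So $G$ and the $\phi_v$ permute the classes. Since $T\e_{t_j}\to T\e_{t_0}$, the length of the image under $\pi_j$ of a path tangent to $\e_{t_0}$ tends to zero. So the classes are unions of leaves of $\e_{t_0}$.

\emph{Step 2: the classes are the fibers of an envelope.} Let $\mathcal B$ be the algebra of smooth functions on $P$ that are constant on the classes. For $y\in P$ put $f=\delta(\cdot,y)$ and
$$f_\varepsilon(x)=\int_Vf(\phi_vx)\chi_\varepsilon(v)\,dv,$$
where $\chi_\varepsilon\geq0$ is smooth, has integral $1$ and is supported in the $\varepsilon$-ball. Then $f_\varepsilon$ is constant on the classes and $f_\varepsilon\to f$ uniformly. In a foliated chart of $\hf_{t_0}$ with transverse coordinate $\tau\in\R^m$, the function $f$ depends only on $\tau$. The map $v\mapsto\tau(\phi_vx)$ is a diffeomorphism on a small ball, whose radius can be chosen independently of $x$. Changing variables expresses $f_\varepsilon$, for small $\varepsilon$, as an integral in $\tau$ against a kernel that is smooth in $x$. Thus $f_\varepsilon\in\mathcal B$, and $\mathcal B$ separates the classes.

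The $\phi_v$ and the flows tangent to $\hf_{t_0}$ generate a group that preserves $\mathcal B$ and is transitive on $P$. So the distribution $\bigcap_{f\in\mathcal B}\ker df$ has constant corank, say $l$. On a small neighborhood of any point, choose $l$ functions in $\mathcal B$ with independent differentials and connected level sets. All functions in $\mathcal B$ are constant on these level sets, which are therefore the intersections of the classes with the neighborhood. Hence the classes are the leaves of an adapted foliation. Being compact, they are the fibers of its basic fibration $\pi\colon P\to W$, which is an envelope of $\e_{t_0}$.

If $f\in\mathcal B=\pi^*C^\infty(W)$, the oscillation of $f$ on the fibers of $\pi_j$ tends to zero uniformly, by compactness and the definition of $\delta$. So the averages $f_j$ of $f$ over these fibers converge uniformly to $f$.

\emph{Step 3: dimension and volume.} By O'Neill's formula the $W_j$ have a common lower curvature bound. So their balls of radius $2\varepsilon\leq1$ have volume at most $C_1\varepsilon^n$. Cover $W$ by at most $C_2\varepsilon^{-\dim W}$ balls of radius $\varepsilon$, centered at points $\pi(x_i)$. We have $\delta(x,y)\leq\operatorname{dist}_W(\pi x,\pi y)$, so for large $j$ the balls of radius $2\varepsilon$ about the $\pi_j(x_i)$ cover $W_j$. Hence $c\leq C_1C_2\varepsilon^{n-\dim W}$ for all small $\varepsilon$, and $\dim W\geq n$.

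Apply Lemma \ref{spectral} to $\pi$, and let $F_j$ be the average of $\iota\circ\pi$ over the fibers of $\pi_j$. The maps $\rho_j=r\circ\Pi_{t_j}F_j$ factor through $\pi_j$ and converge to $\pi$ in $C^1$. For large $j$ they are submersions with connected fibers. It follows that $\dim W=n$ and that $\rho_j$ has the same fibers as $\pi_j$. The metrics induced on $W$ by $\rho_j$ and $h_{t_j}$ converge to the one induced by $\pi$ and $h_{t_0}$, so the volumes converge.
\end{proof}

\begin{lemma}\label{extension}
Suppose that either
\begin{enumerate}[(a)]
\item $t_0$ is an interior point of $T_{n,c}$ and $n(t_0)=n$, or
\item we are in the analytic case and $t_0\in I$ is an accumulation point of $T_{n,c}$.
\end{enumerate}
Then for $t$ near $t_0$ there is a smooth family of submersions $\rho_t\colon P\to W$ onto an $n$-manifold, whose fibers are connected and are unions of leaves of $\e_t$.
\end{lemma}

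\begin{proof}
In case (a) let $\pi\colon P\to W$ be the basic fibration of $\e_{t_0}$. In case (b) choose $t_j\in T_{n,c}\setminus\{t_0\}$ tending to $t_0$, and let $\pi$ be a limit envelope given by Lemma \ref{limit}. Apply Lemma \ref{spectral} to $\pi$. Let $K_t\subset U_t$ be the kernel of the map $L_t$ sending $f$ to the $h$-orthogonal projection of $\grad_hf$ onto $T\e_t$. A basis $(u_a)$ of $U_{t_0}$ gives bases $(\Pi_tu_a)$ of $U_t$ for $t$ near $t_0$. In these bases $K_t$ is the kernel of the Gram matrix
$$A(t)=\big(\langle L_t\Pi_tu_a,L_t\Pi_tu_b\rangle_{L^2}\big),$$
which is smooth in $t$, and analytic in case (b). Whenever $\pi$ is the limit of envelopes $\pi_j$ of $\e_{t_j}$ as in Lemma \ref{limit},
\begin{equation}\label{approx}
\text{every }f\in U_{t_0}\cap\pi^*C^\infty(W)\text{ is a limit of elements of }K_{t_j},
\end{equation}
namely of $\Pi_{t_j}f_j$.

In case (a) we have $U_{t_0}\cap\pi^*C^\infty(W)=K_{t_0}$. Every sequence tending to $t_0$ has a subsequence to which Lemma \ref{limit} applies, and the limit is $\pi$, since it has dimension $n(t_0)$. By \eqref{approx}, $\dim K_t$ is lower semicontinuous at $t_0$. As the dimension of a kernel it is also upper semicontinuous. So $K'_t:=K_t$ is a smooth subbundle of $U_t$ near $t_0$.

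In case (b), the Smith normal form of $A$ over the ring of convergent power series in $t-t_0$ yields an analytic subbundle $K'_t\subset K_t$ near $t_0$, with $K'_t=K_t$ for $t\neq t_0$. By \eqref{approx}, $U_{t_0}\cap\pi^*C^\infty(W)\subset K'_{t_0}$.

In both cases the components of $\iota\circ\pi$ lie in $K'_{t_0}$. Extend them to smooth sections of $K'_t$. This gives maps $F_t\colon P\to\R^N$ constant on the leaves of $\e_t$, and we take $\rho_t=r\circ F_t$.
\end{proof}

\begin{remark}\label{dense}
For $\rho_t$ as in Lemma \ref{extension} we have $n(t)\geq n$, and $\rho_t$ is the basic fibration of $\e_t$ whenever $n(t)=n$. If this happens for a dense set of parameters, then all $\rho_t$ are envelopes, because the invariance of $\ker d\rho_t$ under $G$ and the $\phi^t_v$ is a closed condition on $t$.
\end{remark}

\subsection{Rigidity}

\begin{theorem}\label{rigidity}
\begin{enumerate}[(i)]
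\item If $n(t)$ is constant, the basic fibrations of the $\e_t$ form a smooth family.
\item In the analytic case there is a smooth family of envelopes over $I$ that are the basic fibrations for all but countably many $t$.
\item In any case, every open interval $J\subset I$ contains an open interval over which there is a smooth family of envelopes that are the basic fibrations for a dense set of $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $n(t)=n$, and let $v(t)>0$ be the volume of the basic fibration. Then $T_{n,c}=\{v\geq c\}$. By Lemma \ref{limit} this set is closed and the restriction of $v$ to it is continuous. Let $O$ be the union of the interiors of the sets $T_{n,c}$. By Lemma \ref{extension}(a) and Remark \ref{dense}, the basic fibrations form a smooth family over $O$.

Suppose that the closed set $Z=I\setminus O$ is nonempty. It is covered by the closed sets $T_{n,1/k}$, $k\in\mathbb N$. By Baire's theorem there are $c>0$ and an open interval $J$, relatively compact in $I$, with $\emptyset\neq J\cap Z\subset T_{n,c}$. Let $C$ be the constant of Corollary \ref{lipschitz} for $\overline J$. Each component $J'$ of $J\setminus Z$ has an endpoint $a\in J\cap Z$, and $\log v$ is $C$-Lipschitz on $J'$. So $J'\cup\{a\}$ lies in some $T_{n,c'}$, and $v$ is continuous on $J'\cup\{a\}$. Since $v(a)\geq c$, we get $v\geq ce^{-C|J|}$ on $J'$. This bound then holds on all of $J$. Hence $J\subset O$, a contradiction.

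(ii) Let $n$ be the largest integer for which $\{t\in I\mid n(t)=n\}$ is uncountable. Then $S=\{t\mid n(t)>n\}$ is countable. Let $O$ be the open set of parameters near which there is a smooth family of $n$-dimensional envelopes. Such a family consists of basic fibrations outside $S$. So any two agree on their common domain, by continuity, and they glue to a smooth family over $O$.

By Lemma \ref{extension}(b) and Remark \ref{dense}, $O$ contains every accumulation point in $I$ of every set $T_{n,c}$. Some $T_{n,1/k}$ is uncountable, so $O\neq\emptyset$. If a component of $O$ had an endpoint $a\in I$, then by Corollary \ref{lipschitz} the volume would stay bounded below as $t\to a$ within that component. Then $a$ would be an accumulation point of some $T_{n,c}$ and lie in $O$, which is absurd. So $O=I$.

(iii) Let $n$ be the largest integer for which $\{t\in J\mid n(t)=n\}$ is not meager. This set is covered by the closed sets $T_{n,1/k}$, so one of them contains an open interval $J'\subset J$. On $J'$ we have $n(t)\geq n$, with equality outside a meager set. Apply Lemma \ref{extension}(a) at a point of equality, and then Remark \ref{dense}.
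\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $\e_t=\hf_t$, so that $d(t)=m-n(t)$. Theorem \ref{rigidity}(i) or (ii) gives a smooth family of envelopes over $I$, of some dimension $n$. We have $n(t)\geq n$ for all $t$, with equality exactly when the envelope is the basic fibration, and this holds for all but countably many $t$. The equivariant isotopy of Lemma \ref{ehresmann} descends to the bases and to $M=P/G$.
\end{proof}

\section{Equivariant basic cohomology under deformations}

We first consider a single Riemannian foliation $\f$ with an admissible action of $\fa$. The lifts $\widehat B$, $B\in\fa$, span together with $T\hf$ an adapted foliation of $P$, which we denote by $\fa\hf$. Its codimension is $m-\dim\fa$.

\begin{lemma}\label{closed}
The leaves of $\fa\hf$ are compact, so they are the fibers of an envelope.
\end{lemma}

\begin{proof}
Let $\pi\colon P\to W$ be the basic fibration of $\fa\hf$. As $\fa$ is Abelian and preserves $\vartheta$, the equivariant functions $\vartheta(\widehat B)\colon P\to\R^q$ are constant on the leaves of $\fa\hf$. So they descend to $W$. Let $w=\pi(p)$ lie in a principal $G$-orbit, let $F=\pi^{-1}(w)$, and let $E=\{\vartheta(\widehat B)(p)\mid B\in\fa\}$. The isotropy group $G_w$ fixes $E$ pointwise.

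The fiber $F$ is the closure of a leaf, so it projects into one $\fa$-orbit in $M$, these orbits being closed. Thus $\vartheta(T_pF)=E$. Since $T_wW=V/\omega(T_pF)$ and $T_w(Gw)$ is the image of $\so$, the slice representation at $w$ is $\R^q/E$. It is trivial because the orbit is principal. Hence the subgroup $G_w$ of $\mathrm O(q)$ is trivial. Therefore $\omega(T_pF)\cap\so=0$, and
$$\dim F=\dim\hf+\dim E\leq\dim\fa\hf.$$
So the leaves are open in the connected fibers, and coincide with them.
\end{proof}

The next statement is due to Goertsches and Töben \cite[Theorem 6]{gt} when $\fa$ is the structural algebra and $\f$ is transversely oriented. The proof uses the same tool, the commuting actions principle (\cite[Proposition A.6.3]{lin}; see also \cite[Proposition 3.9]{gt} and \cite[Proposition 3.4]{ct}). \emph{If an $(\mathfrak h\times\mathfrak k)^\star$-algebra $A$ has a $\mathfrak k$-invariant $\mathfrak h$-connection, then the inclusion of Cartan complexes $C_{\mathfrak k}(A_{\bas\mathfrak h})\to C_{\mathfrak h\times\mathfrak k}(A)$ is a quasi-isomorphism.}

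\begin{proposition}\label{model}
Let $\pi\colon P\to W$ be the envelope of Lemma \ref{closed}. Then $C_\fa(\f)$ is quasi-isomorphic to the Cartan complex $C_G(W)=(S(\so^*)\otimes\Omega(W))^G$.
\end{proposition}

\begin{proof}
Let $A=\Omega(\hf)$, with the commuting actions of $\fa$ and $G$. The Levi-Civita form is an $\fa$-invariant $\so$-connection in $A$. The transverse metric $\langle\omega,\omega\rangle$ is invariant under $\fa$ and $G$. So the orthogonal projection of $\nu\hf$ onto the span of the lifts $\widehat B$ is a $G$-invariant $\fa$-connection in $A$. Moreover $A_{\bas\fa}=\pi^*\Omega(W)$ and $(A_{\bas\so})^G=\Omega(\f)$. Apply the principle in both orders and take $G$-invariants. The latter operation is exact, as $G$ acts on these complexes through its finite group of components. We obtain quasi-isomorphisms of differential graded algebras
$$C_\fa(\f)\longrightarrow C_{\fa\times\so}(A)^G\longleftarrow C_G(W).\qedhere$$
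\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The $\e_t=\fa\hf_t$ form a smooth family of adapted foliations. By Lemma \ref{closed}, $n(t)=m-\dim\fa$ is constant. By Theorem \ref{rigidity}(i) and Lemma \ref{ehresmann}, an equivariant isotopy of $P$ carries $\e_s$ to $\e_t$. It descends to the required isotopy of $M$ and induces an equivariant diffeomorphism $P/\e_s\cong P/\e_t$. Now apply Proposition \ref{model}.
\end{proof}

\begin{remark}\label{regular}
In a regular deformation \cite[Sections 4 and 5]{ct}, $\f_t$ is pulled back from the orbit foliation of a subgroup $H(t)$ of a torus acting on an orbifold. The metrics $g_t$ are smooth in $t$ and come from torus-invariant ones, and $\fa$ acts through a fixed complement of the Lie algebras of the $H(t)$. For every $t$ the $\fa$-orbits are the leaf closures of $\f_0$. So they are closed, and the generic one has dimension $\dim\f_0+\dim\fa$, which shows that the action is effective. Thus Theorem \ref{A} applies. Already in this case the isomorphism need not be $S(\fa^*)$-linear \cite[Section 5]{ct}.
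\end{remark}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Theorem \ref{rigidity} to $\e_t=\hf_t$. Let $J=I$ for the first assertion, and let $J$ be an interval provided by part (iii) for the second. Over $J$ we have a smooth family of envelopes $\rho_t$ which are the basic fibrations for $t$ in a dense set $D$. For the first assertion $J\setminus D$ is countable. The $\mathcal V_t=\omega_t(\ker d\rho_t)$ form a smooth family of subbundles of $P\times V$, of rank $d=\max_J\dim\fa_t$.

Fix $p\in P$ and isomorphisms $e_t\colon\fa=\R^d\to\mathcal V_t(p)$ depending smoothly on $t\in J$. For $t\in D$, each $e_t(B)$ is the value at $p$ of the lift of an element of $\fa_t$. So it is fixed by $\nabla^t$-parallel transport around every loop at $p$. By continuity the latter holds for all $t\in J$. Hence $e_t(B)$ extends to a parallel section $\widehat B_t$, which is smooth on $P\times J$. For $t\in D$ these sections are $G$-equivariant, take values in $\mathcal V_t$, and commute as transverse fields. By continuity this too holds for all $t\in J$. Being parallel, they span $\mathcal V_t$ at every point.

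The $\widehat B_t$ therefore define an effective isometric action of $\fa$ on $\f_t$, smooth in $t$. Its orbits are the closed submanifolds $\rho_t^{-1}(Gw)/G$, so it is admissible. The lift of any element of $\fa_t$ is parallel and tangent to the leaf closures of $\hf_t$, so it takes values in $\mathcal V_t$ and equals some $\widehat B_t$. Thus the image of $\fa$ contains $\fa_t$, with equality for $t\in D$. Theorem \ref{A} completes the proof.
\end{proof}

\section{Formal actions and basic Betti numbers}

An action is \emph{equivariantly formal} if $H_\fa(\f)$ is a free module over $S=S(\fa^*)$. As in \cite[Section 6]{ct}, the point is that this can be read off from the ring structure. Since $\fa$ may be larger than the structural algebra, we need a preliminary observation.

\begin{lemma}\label{averaging}
For an admissible action, $\Omega(\f)^\fa\to\Omega(\f)$ is a quasi-isomorphism.
\end{lemma}

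\begin{proof}
The lifts $\widehat B$ descend to Molino's basic manifold $W_0$ of $\f$, where they generate an action of the vector group $\fa$. This action commutes with the flows of the $\overline X_v$, which generate a transitive group. So all points have the same stabilizer $\Lambda$. The orbits are compact by Lemma \ref{closed}, so $\fa/\Lambda$ is a torus. The components of a basic form with respect to $\vartheta$ are functions on $W_0$, and $\mathcal L_B$ acts by differentiating them. Hence the action on $\Omega(\f)$ integrates to $\fa/\Lambda$. Averaging over this torus is a projection onto $\Omega(\f)^\fa$, chain homotopic to the identity by Cartan's formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Fix $t$ and a basis $u_1,\dots,u_d$ of $\fa^*$. Put $H=H_\fa(\f_t)$ and $C_i=C_\fa(\f_t)/(u_1,\dots,u_i)$. There are short exact sequences of complexes
\begin{equation}\label{koszul}
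0\longrightarrow C_{i-1}\stackrel{u_i}{\longrightarrow}C_{i-1}\longrightarrow C_i\longrightarrow0.
\end{equation}
By Lemma \ref{averaging}, $H(C_d)$ is the basic cohomology $H(\f_t)$, which is finite-dimensional \cite{esh}. Since $H(C_{i-1})/u_iH(C_{i-1})$ injects into $H(C_i)$, descending induction and the graded Nakayama lemma show that $H$ is a finitely generated $S$-module. So the commutative ring $H^{\mathrm{even}}$ is finite over $S$. The depth of $H$ at the ideal of elements of positive degree is then the same over both rings, and $H$ is $S$-free if and only if this depth is $d$ \cite[Chapter IV]{serre}. Thus formality depends only on $d$ and the graded algebra $H$, which are independent of $t$.

If $H$ is free, \eqref{koszul} gives $H(\f_t)\cong H/(u_1,\dots,u_d)H$. Hence
$$\sum_ib_i(\f_t)z^i=(1-z^2)^d\sum_k(\dim H^k)z^k,$$
and the right side does not depend on $t$. For the last assertion, note that $\fa$ is the structural algebra at every parameter where $\dim\fa_t$ is maximal.
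\end{proof}

Maximality cannot be dropped. In Nozawa's example \cite[Example 5.1]{ct}, an analytic family of flows on $\mathbb S^3\times\mathbb S^1$ joins two circle fibrations with different basic Betti numbers. Both have zero structural algebra, so both are equivariantly formal.

\section{Counterexamples}

Let $X,Y,Z$ be left-invariant fields on the Heisenberg group with $[X,Y]=Z$ and $Z$ central. Let $N$ be its quotient by the lattice generated by $\exp X$ and $\exp Y$. The dual coframe $\alpha,\beta,\gamma$ satisfies $d\alpha=d\beta=0$ and $d\gamma=-\alpha\wedge\beta$, and $[\alpha],[\beta]$ is a basis of $H^1(N)$. The field $Z$ generates a free action of $\R/\mathbb Z$ with quotient $\mathbb T^2$.

\begin{example}\label{smoothexample}
The first assertion of Theorem \ref{B} fails for general smooth deformations. Let $M=N\times\R^2/\mathbb Z^2$, with coordinates $x_1,x_2$ on the second factor. Choose $c\in\R^3$ with $1,c_1,c_2,c_3$ rationally independent, and put
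$$\eta^-_s=(\alpha,\beta,dx_1)+s\,c\,dx_2,\qquad\eta^+_s=(\alpha,\beta,dx_1+s\gamma).$$
The kernel of $\eta_s^-$ is a Lie $\R^3$-foliation. The kernel of $\eta_s^+$ is spanned by $Z-s\partial_{x_1}$ and $\partial_{x_2}$, so it is the orbit foliation of a subgroup of a torus acting freely on $M$. Both are Killing foliations, with transverse metrics $|\eta_s^\pm|^2$. Let $s(t)=e^{1-1/t^2}$, $s(0)=0$, and use $\eta^-_{s(t)}$ for $t\leq0$ and $\eta^+_{s(t)}$ for $t\geq0$. This is a smooth deformation. We claim that
$$H^1_\fa(\f_{-1})=0\qquad\text{and}\qquad H^1_\fa(\f_1)\neq0$$
for all admissible actions, with respect to any transverse metrics.

A cocycle of degree one in the Cartan complex is a closed basic $1$-form that vanishes on the fields of $\fa$. The leaves of $\f_{-1}$ are dense, so an admissible action has a single orbit and every such form is zero.

The leaves of $\f_1$ are the fibers of $M\to N$, $(y,x_1,x_2)\mapsto y\exp(x_1Z)$. So $\fa$ acts on $N$ by Killing fields, and the closure of the group they generate is a torus. Average $\alpha$ and $\beta$ over it to obtain cohomologous invariant forms $\alpha'$ and $\beta'$. Then $\alpha'\wedge\beta'=d\gamma'$ for some invariant $\gamma'$. For $B\in\fa$ the functions $\alpha'(B)$ and $\beta'(B)$ are constant, and
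$$\alpha'(B)\beta'-\beta'(B)\alpha'=\iota_Bd\gamma'=-d(\gamma'(B))$$
is exact. So both constants vanish, and $\alpha'$ defines a nonzero class in $H^1_\fa(\f_1)$.
\end{example}

\begin{example}\label{thurston}
It is not enough that the foliations vary analytically and that each of them is a Killing foliation. The following family is taken from Thurston's counterexample to the periodic orbit conjecture \cite{sullivan}. On $M=N\times\R/2\pi\mathbb Z$ let $\f_t$ be spanned by
$$t^2\partial_\varphi+t(\cos\varphi\,X+\sin\varphi\,Y)-\tfrac12Z.$$
Let $t\neq0$. While $\varphi$ runs from $0$ to $2\pi$, an orbit goes once around a circle of radius $1/|t|$ in the $(X,Y)$-plane. It thereby gains the enclosed area $\pi/t^2$ in the direction of $Z$, which the last term cancels. So the first return map to $N\times\{0\}$ is the identity, and $\f_t$ is a circle fibration over $N$. On the other hand, $\f_0$ is a circle fibration over $\mathbb T^3$. All members are thus Killing foliations with zero structural algebra, yet $b_1(\f_0)=3$ and $b_1(\f_t)=2$ for $t\neq0$.
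\end{example}

\begin{thebibliography}{99}

\bibitem{ct} F. Caramello, D. Töben: \textit{Equivariant basic cohomology under deformations}, Math. Z. \textbf{299} (2021), 2461--2482. Numbering as in arXiv:1908.05266.

\bibitem{dhf} M. del Hoyo, R. Fernandes: \textit{On deformations of compact foliations}, arXiv:1807.10748.

\bibitem{esh} A. El Kacimi-Alaoui, V. Sergiescu, G. Hector: \textit{La cohomologie basique d'un feuilletage riemannien est de dimension finie}, Math. Z. \textbf{188} (1985), 593--599.

\bibitem{epstein} D. Epstein: \textit{Periodic flows on three-manifolds}, Ann. of Math. \textbf{95} (1972), 66--82.

\bibitem{fukaya} K. Fukaya: \textit{Collapsing Riemannian manifolds to ones of lower dimensions}, J. Differential Geom. \textbf{25} (1987), 139--156.

\bibitem{gt} O. Goertsches, D. Töben: \textit{Equivariant basic cohomology of Riemannian foliations}, J. Reine Angew. Math. \textbf{745} (2018), 1--40.

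\bibitem{gohberg} I. Gohberg, M. Krein: \textit{Introduction to the Theory of Linear Nonselfadjoint Operators}, Translations of Mathematical Monographs \textbf{18}, American Mathematical Society, 1969.

\bibitem{gk} V. Guillemin, D. Kazhdan: \textit{Some inverse spectral results for negatively curved 2-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem{hs} A. Haefliger, E. Salem: \textit{Riemannian foliations on simply connected manifolds and actions of tori on orbifolds}, Illinois J. Math. \textbf{34} (1990), 706--730.

\bibitem{ks} K. Kodaira, D. Spencer: \textit{On deformations of complex analytic structures, III}, Ann. of Math. \textbf{71} (1960), 43--76.

\bibitem{lin} Y. Lin, R. Sjamaar: \textit{A Thom isomorphism in foliated de Rham theory}, arXiv:2001.11848.

\bibitem{molino77} P. Molino: \textit{Étude des feuilletages transversalement complets et applications}, Ann. Sci. École Norm. Sup. \textbf{10} (1977), 289--307.

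\bibitem{molino} P. Molino: \textit{Riemannian Foliations}, Progress in Mathematics \textbf{73}, Birkhäuser, 1988.

\bibitem{nozawa} H. Nozawa: \textit{Continuity of the Álvarez class under deformations}, arXiv:1009.1098.

\bibitem{razny} P. Raźny: \textit{Invariance of basic Hodge numbers under deformations of Sasakian manifolds}, arXiv:1908.11107.

\bibitem{serre} J.-P. Serre: \textit{Local Algebra}, Springer Monographs in Mathematics, Springer-Verlag, 2000.

\bibitem{sullivan} D. Sullivan: \textit{A counterexample to the periodic orbit conjecture}, Publ. Math. Inst. Hautes Études Sci. \textbf{46} (1976), 5--14.

\end{thebibliography}
\end{document}
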